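\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Nonexistence of QC maps: a short proof]{A short proof of the nonexistence of quasiconformal maps from certain spaces of slow volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of F\"assler, Koskela and Le Donne that rules out quasiconformal maps between certain metric measure spaces. The modulus estimate behind it is reduced to a constant density on a ball and a geometric series. The Loewner function of the target is only required to be positive at one point.
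\end{abstract}

\maketitle

\section{Introduction}

Two metric measure spaces can fail to be quasiconformally equivalent for infinitesimal reasons or for global ones. In sub-Riemannian geometry, the differentiability theorems of Pansu \cite{Pan} and of Margulis and Mostow \cite{MM} give obstructions of the first kind. The classical obstruction of the second kind is the capacity at infinity. Neither distinguishes the Heisenberg group $\mathbb{H}^1$ from the simply connected roto-translation group $\mathcal{RT}$. F\"assler, Koskela and Le Donne \cite{FKL} found a criterion that does, and we reprove it in the following form.

\begin{thm}\label{t:main}
Let $(X,d_X,\mu_X)$ and $(Y,d_Y,\mu_Y)$ be metric measure spaces of locally $Q$-bounded geometry, $Q>1$. Suppose that
\begin{itemize}
\item $X$ contains a continuous quasi-geodesic $\sigma:\R\to X$,
\item for some constants $C_0,R_0>0$ and $N<Q$,
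\begin{equation}\label{e:growth}
\mu_X(B(\sigma(0),r))\leq C_0r^N\quad\text{whenever }r\geq R_0,
\end{equation}
\item $Y$ is proper,
\item the Loewner function $\phi_Q$ of $Y$ is not identically zero.
\end{itemize}
Then there is no quasiconformal map between $X$ and $Y$.
\end{thm}

This contains \cite[Theorem 1.1]{FKL}, in which the last assumption reads $\phi_Q(t)\to\infty$ as $t\to0$. In particular, we recover the main application in that paper.

\begin{cor}[{\cite[Corollary 1.2]{FKL}}]\label{c:RT}
There is no quasiconformal map between $\mathcal{RT}$ and $\mathbb{H}^1$, equipped with their sub-Riemannian distances.
\end{cor}

The strategy comes from \cite{FKL}: one compares the modulus of the paths joining two opposite rays of $\sigma$ with the modulus of their images. Most of the work in \cite{FKL} goes into the upper bound in $X$. A single density, decaying like $1/d_X(x,\sigma(0))$, is tested against all these paths. This involves a case distinction according to the time a path spends near $\sigma(0)$, and an estimate for the length of the path in terms of its farthest point from $\sigma(0)$. The density is then integrated by means of its distribution function.

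Our simplification is to cut one of the rays into dyadic arcs before choosing any density. Each arc is far from the other ray, so the paths issuing from it are handled by a constant density on a ball, and only an initial piece of each path needs to be looked at. The resulting bounds form a geometric series. Its tails tend to zero, which is why $\phi_Q$ need not blow up. Consequently, the logarithmic asymptotics of the Loewner function \cite[Theorem 3.6]{HK} are no longer needed for Corollary \ref{c:RT}. The only result quoted in the proof of Theorem \ref{t:main} is the quasi-invariance of the modulus \cite{HKST}, which is also used in \cite{FKL}.

Both of our tools are classical: the subadditivity of the modulus \cite{Fug}, and its upper bound in terms of length and volume \cite[Theorem 7.1]{Vai}. The ideas of \cite{FKL} have been developed by F\"assler, Le Donne, Nicolussi Golo, Ottazzi and Pansu \cite{FLNOP}, who replace quasi-geodesics with quasi-straight sequences and use Ferrand distances to show that certain quasiconformal maps are quasi-isometries. Pansu and Tripaldi \cite[Section 2]{PT} show by a cutoff argument that, in a parabolic space, a finite capacity between two unbounded sets can be made arbitrarily small by discarding bounded parts. The decay of our tails is an instance of this phenomenon.

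Section \ref{s:prelim} fixes the terminology, and Section \ref{s:proof} contains the whole proof of Theorem \ref{t:main}. In Section \ref{s:sharp} we show that if $\phi_Q(1)>0$, then even the series can be avoided, and we obtain the optimal growth condition in that case. Corollary \ref{c:RT} is deduced in Section \ref{s:appl}.

\section{Preliminaries}\label{s:prelim}

Our conventions are those of \cite{FKL}. Measures are Borel regular, $B(x,r)$ is an open ball, and a space is \emph{proper} if all its closed balls are compact. We write $\Gamma_{E,F}$ for the family of paths defined on $[0,1]$ that start in $E$ and end in $F$.

\begin{defn}
The \emph{$Q$-modulus} of a family $\Gamma$ of curves in $(X,d,\mu)$ is
\[
M_Q(\Gamma):=\inf_\rho\int_X\rho^Q\,\mathrm{d}\mu .
\]
Here $\rho$ ranges over the \emph{admissible} densities, that is, the Borel functions $X\to[0,\infty]$ whose integral along each locally rectifiable curve of $\Gamma$ is at least $1$.
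\end{defn}

The modulus is monotone in $\Gamma$, and for countably many families we have
\begin{equation}\label{e:subadd}
M_Q\Big(\bigcup_k\Gamma_k\Big)\leq\sum_kM_Q(\Gamma_k).
\end{equation}
Indeed, if $\rho_k$ is admissible for $\Gamma_k$, then $\rho=\sup_k\rho_k$ is admissible for the union, and $\rho^Q\leq\sum_k\rho_k^Q$.

\begin{defn}
The \emph{Loewner function} of a metric measure space assigns to $t>0$ the infimum $\phi_Q(t)$ of $M_Q(\Gamma_{E,F})$ over all pairs of continua satisfying
\begin{equation}\label{e:pair}
0<\dist(E,F)\leq t\min\{\diam E,\diam F\}.
\end{equation}
A pathwise connected space is \emph{$Q$-Loewner} if $\phi_Q(t)>0$ for every $t>0$.
\end{defn}

\begin{defn}
A homeomorphism $f:X\to Y$ is \emph{quasiconformal} if
\[
\sup_{x\in X}\ \limsup_{r\to0}
\frac{\sup\{d_Y(f(x),f(x')):d_X(x,x')\leq r\}}{\inf\{d_Y(f(x),f(x')):d_X(x,x')\geq r\}}<\infty .
\]
\end{defn}

\begin{defn}[{\cite[Definition 9.1 and Remark 9.4(b)]{HKST}}]
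A separable, pathwise connected, locally compact metric measure space has \emph{locally $Q$-bounded geometry} if there are $C\geq1$ and a decreasing function $\psi:(0,\infty)\to(0,\infty)$ with the following property. Every point has a relatively compact neighbourhood in which each ball $B$, of radius $R$ say, satisfies $\mu(B)\leq CR^Q$, and $M_Q(\Gamma_{E,F})\geq\psi(t)$ for all $t>0$ and all continua $E,F\subseteq B$ obeying \eqref{e:pair}.
\end{defn}

The last two definitions enter the proof only through the following theorem of Heinonen, Koskela, Shanmugalingam and Tyson.

\begin{thm}[{\cite[Theorem 9.8]{HKST}}]\label{t:inv}
Let $X$ and $Y$ have locally $Q$-bounded geometry, $Q>1$. A homeomorphism $f:X\to Y$ is quasiconformal precisely when there is $K\geq1$ such that
\[
K^{-1}M_Q(\Gamma)\leq M_Q(f(\Gamma))\leq KM_Q(\Gamma)
\]
for every family $\Gamma$ of curves in $X$.
\end{thm}

In particular, $f$ is quasiconformal if and only if $f^{-1}$ is, so it is enough to consider maps from $X$ to $Y$.

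\begin{defn}
A map $\sigma:\R\to X$ is a \emph{quasi-geodesic} if, for some $L\geq1$ and $b\geq0$,
\begin{equation}\label{e:qg}
L^{-1}|s-s'|-b\leq d_X(\sigma(s),\sigma(s'))\leq L|s-s'|+b\quad\text{for all }s,s'\in\R .
\end{equation}
\end{defn}

\section{Proof of the main theorem and a consequence}\label{s:proof}

Let $\sigma:\R\to X$ be a continuous map satisfying \eqref{e:qg}, and put $x_0:=\sigma(0)$. For each integer $m$ with $2^m>2Lb$, consider the family
\[
\Gamma_m:=\Gamma_{\sigma([2^m,\infty)),\,\sigma((-\infty,0])}.
\]
We shall see that $M_Q(\Gamma_m)$ tends to zero, while the image of $\Gamma_m$ in $Y$ has modulus at least $\phi_Q(t)$ for every $t$. We begin with the estimate at a single scale.

\begin{lem}\label{l:scale}
Let $r>2Lb$, and let $I\subseteq[-2r,2r]$ and $J\subseteq\R$ be intervals with $\dist(I,J)\geq r$. Then $\sigma(I)$ and $\sigma(J)$ are disjoint, and
\[
M_Q(\Gamma_{\sigma(I),\sigma(J)})\leq(2L/r)^Q\,\mu_X(B(x_0,3Lr)).
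\]
\end{lem}

\begin{proof}
Put $\delta:=r/(2L)$, so that $b<\delta$. By \eqref{e:qg}, we have $\dist(\sigma(I),\sigma(J))\geq2\delta-b>\delta$. Hence every rectifiable path from $\sigma(I)$ to $\sigma(J)$ has an initial piece of length $\delta$. Again by \eqref{e:qg}, this piece stays within distance $2Lr+b+\delta<3Lr$ of $x_0$. So the density equal to $1/\delta$ on $B(x_0,3Lr)$ and to $0$ elsewhere is admissible.
\end{proof}

\begin{prop}\label{p:source}
If \eqref{e:growth} holds with $N<Q$, then $M_Q(\Gamma_m)\to0$ as $m\to\infty$.
\end{prop}

\begin{proof}
Every path of $\Gamma_m$ starts in $\sigma([2^k,2^{k+1}])$ for some $k\geq m$. Apply Lemma \ref{l:scale} with $r=2^k$, $I=[r,2r]$ and $J=(-\infty,0]$. Once $2^m\geq R_0$, we get from \eqref{e:subadd} and \eqref{e:growth} that
\[
M_Q(\Gamma_m)\leq C_0(2L)^Q(3L)^N\sum_{k\geq m}2^{-k(Q-N)},
\]
which is the tail of a convergent series.
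\end{proof}

In the target we argue as in \cite[Proposition 3.3]{FKL}.

\begin{prop}\label{p:target}
If $Y$ is proper, with Loewner function $\phi_Q$, and $f:X\to Y$ is a homeomorphism, then $\phi_Q(t)\leq M_Q(f(\Gamma_m))$ for all $t>0$.
\end{prop}

\begin{proof}
The preimage under $f$ of a closed ball is compact, hence bounded. Thus $f$ maps unbounded sets, such as the rays of $\sigma$, to unbounded sets. It follows that the diameters of the continua
\[
E_n:=f(\sigma([2^m,n]))\quad\text{and}\quad F_n:=f(\sigma([-n,0])),\qquad n>2^m,
\]
tend to infinity with $n$. Their distance does not increase with $n$, and it is positive because they are disjoint by \eqref{e:qg}. So they satisfy \eqref{e:pair} for large $n$, and then $\phi_Q(t)\leq M_Q(\Gamma_{E_n,F_n})\leq M_Q(f(\Gamma_m))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $f:X\to Y$ is quasiconformal. For every $t>0$, the two propositions and Theorem \ref{t:inv} give
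\[
\phi_Q(t)\leq M_Q(f(\Gamma_m))\leq KM_Q(\Gamma_m)\longrightarrow0\quad\text{as }m\to\infty .
\]
Thus $\phi_Q$ is identically zero, contrary to assumption.
\end{proof}

The same argument applies to the Loewner function of $X$ itself, which was shown to be bounded in \cite[Proposition 3.4]{FKL}.

\begin{cor}
If a metric measure space contains a continuous quasi-geodesic and satisfies \eqref{e:growth} with $N<Q$, then its Loewner function $\phi_Q$ is identically zero.
\end{cor}

\begin{proof}
Combine the two propositions with $f$ the identity. Properness is not needed, as it served only to show that $f$ preserves unboundedness.
\end{proof}

\section{On the sharpness of the assumptions}\label{s:sharp}

If $\phi_Q(1)>0$, for instance if $Y$ is $Q$-Loewner, then a single application of Lemma \ref{l:scale} suffices. The argument adapts the proof of the lower mass bound in Loewner spaces \cite[Theorem 3.6]{HK}. We have no control on how $f$ distorts large distances, and we make up for this by choosing the orientation of $\sigma$.

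\begin{prop}\label{p:onescale}
Let $f:X\to Y$ be a quasiconformal map between spaces of locally $Q$-bounded geometry, $Q>1$, with $K$ as in Theorem \ref{t:inv}. Let $Y$ be proper, with Loewner function $\phi_Q$, and let $\sigma:\R\to X$ be a continuous map satisfying \eqref{e:qg}. Then
\[
\mu_X(B(\sigma(0),3Lr))\geq\frac{\phi_Q(1)}{K(2L)^Q}\,r^Q\quad\text{for all }r>2Lb .
\]
\end{prop}

\begin{proof}
Fix $r>2Lb$ and write $\tau:=f\circ\sigma$. Replacing $\sigma(s)$ by $\sigma(-s)$ if necessary, we may assume that
\[
D:=d_Y(\tau(0),\tau(r))\leq d_Y(\tau(0),\tau(-r)).
\]
Then $E:=\tau([-r,0])$ has diameter at least $D$. So does $F:=\tau([r,n])$ for large $n$, since $f$ preserves unboundedness. These continua are disjoint and $\dist(E,F)\leq D$, so they satisfy \eqref{e:pair} with $t=1$. By Theorem \ref{t:inv} and Lemma \ref{l:scale},
\[
\phi_Q(1)\leq KM_Q(\Gamma_{\sigma([-r,0]),\sigma([r,n])})\leq K(2L/r)^Q\mu_X(B(\sigma(0),3Lr)).\qedhere
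\]
\end{proof}

Hence, when $\phi_Q(1)>0$, Theorem \ref{t:main} remains true with \eqref{e:growth} weakened to
\begin{equation}\label{e:liminf}
\liminf_{r\to\infty}r^{-Q}\mu_X(B(\sigma(0),r))=0 .
\end{equation}

\begin{ex}[Volume growth]
Let $X=Y=\R^n$ and $Q=n\geq2$, with a constant multiple of Lebesgue measure. The identity map shows that the lower limit in \eqref{e:liminf} cannot be allowed to take any positive value.
\end{ex}

\begin{ex}[Loewner function]
Let $X=Y$ be the flat cylinder $\R\times\mathbb{S}^1$. The first three assumptions of Theorem \ref{t:main} hold with $Q=2$ and $N=1$, so the fourth cannot be omitted.
\end{ex}

For examples showing that the quasi-geodesic and the properness of $Y$ are needed, see \cite[Section 4]{FKL}.

\section{Application to the Heisenberg and roto-translation groups}\label{s:appl}

As metric measure spaces, both groups are $\R^3$ with Lebesgue measure $\mathcal{L}^3$ and a Carnot--Carath\'eodory distance. The orthonormal horizontal frames are
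\[
\partial_x+2y\,\partial_t,\quad\partial_y-2x\,\partial_t\quad\text{for }\mathbb{H}^1,
\qquad
\cos\theta\,\partial_x+\sin\theta\,\partial_y,\quad\partial_\theta\quad\text{for }\mathcal{RT}.
\]
We quote two standard facts. First, $\mathbb{H}^1$ is proper, Ahlfors $4$-regular and $4$-Loewner, and so has locally $4$-bounded geometry \cite[Theorems 9.10 and 9.27]{Hei}. Second, $\mathcal{RT}$ has locally $4$-bounded geometry as well, because Darboux's theorem and left invariance make it uniformly locally bi-Lipschitz to $\mathbb{H}^1$; see \cite[Section 5]{FKL}.

\begin{proof}[Proof of Corollary \ref{c:RT}]
The frame of $\mathcal{RT}$ is also orthonormal for the Euclidean metric. The sub-Riemannian length of a horizontal curve therefore equals its Euclidean length, and $d_{RT}(p,q)\geq|p-q|$ for all $p$ and $q$. It follows that the horizontal line $\sigma(s)=(0,0,s)$ is isometrically embedded, and that
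\[
\mathcal{L}^3(B_{RT}(\sigma(0),r))\leq\tfrac43\pi r^3\quad\text{for all }r>0 .
\]
Now apply Theorem \ref{t:main}, or Proposition \ref{p:onescale}, with $X=\mathcal{RT}$, $Y=\mathbb{H}^1$ and $Q=4$.
\end{proof}

\begin{thebibliography}{HKST01}

\bibitem[FKL15]{FKL}
K.~F\"assler, P.~Koskela, and E.~Le Donne,
\emph{Nonexistence of quasiconformal maps between certain metric measure spaces},
Int. Math. Res. Not. IMRN (2015), no.~16, 6968--6987. Statement numbers refer to arXiv:1312.1305.

\bibitem[FLN$^+$25]{FLNOP}
K.~F\"assler, E.~Le Donne, S.~Nicolussi Golo, A.~Ottazzi, and P.~Pansu,
\emph{Quasi-conformal VS quasi-isometric equivalence in spaces with controlled growth},
preprint, 2025, arXiv:2510.12161.

\bibitem[Fug57]{Fug}
B.~Fuglede,
\emph{Extremal length and functional completion},
Acta Math. \textbf{98} (1957), 171--219.

\bibitem[Hei01]{Hei}
J.~Heinonen,
\emph{Lectures on analysis on metric spaces},
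Universitext, Springer, New York, 2001.

\bibitem[HK98]{HK}
J.~Heinonen and P.~Koskela,
\emph{Quasiconformal maps in metric spaces with controlled geometry},
Acta Math. \textbf{181} (1998), 1--61.

\bibitem[HKST01]{HKST}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson,
\emph{Sobolev classes of Banach space-valued functions and quasiconformal mappings},
J. Anal. Math. \textbf{85} (2001), 87--139.

\bibitem[MM95]{MM}
G.~A. Margulis and G.~D. Mostow,
\emph{The differential of a quasi-conformal mapping of a Carnot--Carath\'eodory space},
Geom. Funct. Anal. \textbf{5} (1995), 402--433.

\bibitem[Pan89]{Pan}
P.~Pansu,
\emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un},
Ann. of Math. (2) \textbf{129} (1989), 1--60.

\bibitem[PT26]{PT}
P.~Pansu and F.~Tripaldi,
\emph{Higher degree obstructions to quasiconformal equivalence},
preprint, 2026, arXiv:2607.11331.

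\bibitem[V\"ai71]{Vai}
J.~V\"ais\"al\"a,
\emph{Lectures on $n$-dimensional quasiconformal mappings},
Lecture Notes in Mathematics, vol.~229, Springer, Berlin, 1971.

\end{thebibliography}

\end{document}
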